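# A fixed-point proof of the Kondratiev–Lytvynov spectral gap theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondratiev and Lytvynov proved that the infinite-volume Glauber dynamics of a continuous gas with pair potential $\phi\ge0$ and activity $z$ has spectral gap at least $1-\delta$, where $\delta=z\int(1-e^{-\phi})<1$. We derive this from one application of Banach's fixed point theorem. The proof uses no Bochner identity, lattice approximation, finite-volume Gibbs measure or construction of the dynamics. The same lemma gives their essential self-adjointness theorem at every activity, and uniqueness of the Gibbs measure for $\delta<1$. An independent appendix shortens their construction of the process.

## 1. The theorem and earlier work

Let $\Gamma$ be the space of locally finite subsets of $\mathbb R^d$, with the vague topology and its Borel $\sigma$-algebra. Write $\gamma(f)=\sum_{x\in\gamma}f(x)$, and write $x$ for $\{x\}$. Let $B_n$ be the open ball of radius $n$ about the origin.

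Fix $z>0$ and an even Borel function $\phi:\mathbb R^d\to[0,\infty]$. Put
$$
r(y,\gamma)=z\prod_{x\in\gamma}e^{-\phi(x-y)},\qquad k=z(1-e^{-\phi}),\qquad \delta=\int_{\mathbb R^d}k(x)\,dx .
$$
As in [KL], a probability measure $\mu$ on $\Gamma$ is *Gibbs* if it satisfies the Georgii–Nguyen–Zessin identity
$$
\int\sum_{x\in\gamma}G(x,\gamma)\,\mu(d\gamma)=\iint r(x,\gamma)\,G(x,\gamma\cup x)\,dx\,\mu(d\gamma) \tag{1}
$$
for all Borel $G\ge0$.

Let $\mathcal C$ be the algebra of cylinder functions $\psi(\gamma(f_1),\dots,\gamma(f_l))$, with $\psi\in C_b^\infty(\mathbb R^l)$ and $f_i\in C_c(\mathbb R^d)$. It generates the Borel $\sigma$-algebra, so it determines measures and is dense in $L^2(\mu)$. The Glauber form is
$$
\mathcal E(F,G)=\int\sum_{x\in\gamma}\big(F(\gamma)-F(\gamma\setminus x)\big)\big(G(\gamma)-G(\gamma\setminus x)\big)\,\mu(d\gamma).
$$
It is closable on $\mathcal C$, by (4) below. Let $D(\mathcal E)$ be the domain of its closure, and let $H\ge0$ be the associated self-adjoint operator.

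**Theorem 1.** *Let $\delta<\infty$ and let $\mu$ be any Gibbs measure.*

**(a)** *If $\delta<1$, then*
$$
\mathcal E(F,F)\ge(1-\delta)\operatorname{Var}_\mu(F)\qquad\text{for all }F\in D(\mathcal E).
$$
*Thus the spectrum of $H$ does not meet $(0,1-\delta)$, and $\ker H$ consists of the constants.*

**(b)** *If $\delta<1$, then $\mu$ is the only Gibbs measure.*

**(c)** *For every $\delta<\infty$, the operator $H$ is essentially self-adjoint on $\mathcal C$.*

Part (a) contains the main result of [KL], namely Theorem 5.1 and Corollaries 5.1 and 5.2, where the Poincaré inequality is stated for extreme $\mu$. Part (c) is their Theorem 4.1.

### Earlier proofs

Bertini, Cancrini and Cesi [BCC] proved a gap in finite volume, uniformly in the volume, for finite-range potentials. The bound $1-\delta$ has been obtained in two main ways.

*Bochner identities.* Kondratiev and Lytvynov prove a second-order identity that gives $\|HF\|_2^2\ge(1-\delta)\mathcal E(F,F)$ on $\mathcal C$. To deduce a gap they need (c). They prove (c) by a combinatorial estimate of all the powers $H^nF$, and call it the most difficult part of their paper. A separate argument identifies $\ker H$.

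Boudou, Caputo, Dai Pra and Posta [BCDP] give a general form of the identity and apply it in finite volume. This is the simplest earlier approach we know. To reach (a) along it one needs the identity, a core for the finite-volume generator, the triviality of its kernel, and a passage to infinite volume. These steps do not give (c).

*Lattice approximation.* Wu [W1] approximates the gas by lattice spin systems and applies Liggett's $M$–$\varepsilon$ theorem [Li, Ch. I].

Gaps are now known beyond $\delta<1$. Kondratiev, Kuna and Ohlerich [KKO] sharpen the Bochner method, relying on [KL] for (c). Kuchukova, Vempala and Zhang [KVZ] obtain uniform finite-volume gaps in a range that includes $\delta<e$, starting from the low-activity bound. Uniqueness is also known in larger ranges; see [MP] and [GJM+]. We do not recover these extensions.

### What is new

The contribution is the proof. We solve the resolvent equation directly on $\Gamma$, allowing deaths everywhere and births in a ball. The death part, whose rate is unbounded, is inverted explicitly. What remains is a contraction in the supremum norm that preserves a Lipschitz bound (Lemma 2).

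Only first differences occur. Part (a), including the identification of the kernel, follows at once and does not use (b) or (c). Its complete proof is Sections 2–4. Beyond measure theory, it uses only Banach's fixed point theorem, the Friedrichs extension and the spectral theorem.

Several ideas are borrowed. Tracking the influence of each site is due to Dobrushin. Doing so for a resolvent is the method of [Li, Ch. I] and [W2] on lattices. Related continuum estimates were obtained by constructing and coupling birth-and-death processes [GK, SS]. Passing from a bound in a stronger norm to an $L^2$ bound for a symmetric operator goes back to Krein and to Lax [La], and is also used in [W2].

## 2. Lipschitz functions

A *weight* is a Borel function $g:\mathbb R^d\to[0,\infty)$ with
$$
\|g\|:=\max\Big\{\sup g,\ \int g\Big\}<\infty .
$$
Convolution with $k$ satisfies $\|k*g\|\le\delta\|g\|$. Since $r\le z$, identity (1) gives
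$$
\int\gamma(g)\,d\mu\le z\|g\|,\qquad 
\int\gamma(g)^2\,d\mu\le z\int g^2+z^2\Big(\int g\Big)^2\le(z+z^2)\|g\|^2. \tag{2}
$$
In particular, $\gamma(g)<\infty$ almost surely.

Let $\mathrm{Lip}(g)$ be the set of bounded Borel functions $F:\Gamma\to\mathbb R$ such that
$$
|F(\gamma)-F(\eta)|\le d_g(\gamma,\eta):=\sum_{x\in\gamma\triangle\eta}g(x)\qquad\text{for all }\gamma,\eta\in\Gamma .
$$
The union of these sets over all weights is a vector space, denoted $\mathrm{Lip}$. It contains $\mathcal C$: take $g=\sum_i\|\partial_i\psi\|_\infty|f_i|$.

The only properties of the interaction that we need are
$$
0\le r\le z,\qquad |r(y,\gamma)-r(y,\eta)|\le\sum_{x\in\gamma\triangle\eta}k(x-y). \tag{3}
$$
For the second, compare both terms with $r(y,\gamma\cap\eta)$ and use $1-\prod a_i\le\sum(1-a_i)$ for $a_i\in[0,1]$.

For $F\in\mathrm{Lip}(g)$ put $D_yF(\gamma)=F(\gamma\cup y)-F(\gamma)$. When $\gamma(g)<\infty$, define
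$$
NF(\gamma)=\sum_{x\in\gamma}\big(F(\gamma)-F(\gamma\setminus x)\big),\qquad 
LF(\gamma)=NF(\gamma)-\int r(y,\gamma)D_yF(\gamma)\,dy .
$$
Then $|LF(\gamma)|\le\gamma(g)+z\|g\|$, so $LF\in L^2(\mu)$ by (2). In the definition of $\mathcal E(F,G)$, apply (1) to the terms containing $G(\gamma\setminus x)$. Everything is absolutely integrable, and we obtain
$$
\mathcal E(F,G)=\langle LF,G\rangle_{L^2(\mu)},\qquad F,G\in\mathrm{Lip}. \tag{4}
$$
Since $\mathcal E$ is symmetric and $\mathrm{Lip}$ is dense, $L$ is a well-defined, symmetric, nonnegative operator in $L^2(\mu)$. In particular, $\mathcal E$ is closable on $\mathcal C$, and $H$ is the Friedrichs extension of $L|_{\mathcal C}$.

## 3. The fixed point

**Lemma 2.** *Let $\lambda>0$ satisfy $\lambda+1>\delta$, and let $F\in\mathrm{Lip}(g)$. There are a weight $h$, functions $u_n\in\mathrm{Lip}(h)$ and numbers $\varepsilon_n\to0$, none depending on $\mu$, such that*
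$$
\|h\|\le\frac{\|g\|}{\lambda+1-\delta},\qquad 
|(\lambda+L)u_n(\gamma)-F(\gamma)|\le\varepsilon_n\quad\text{whenever }\gamma(h)<\infty .
$$

*Proof.* Put
$$
h=\frac{g}{\lambda+1}+\frac{k*g}{(\lambda+1)^2}+\frac{k*k*g}{(\lambda+1)^3}+\cdots .
$$
This weight obeys the stated bound, and
$$
g+k*h=(\lambda+1)h. \tag{5}
$$
Fix $n$, and set $m=z|B_n|$ and $a=\lambda+m$.

**Births.** For bounded Borel $u$, define
$$
\begin{aligned}
Qu(\gamma)&=mu(\gamma)+\int_{B_n}r(y,\gamma)D_yu(\gamma)\,dy\\
&=\int_{B_n}\Big[r(y,\gamma)\,u(\gamma\cup y)+\big(z-r(y,\gamma)\big)u(\gamma)\Big]dy .
\end{aligned}
$$
The second expression shows that $\|Qu\|_\infty\le m\|u\|_\infty$. The difference $Qu(\gamma)-Qu(\eta)$ is the integral over $y\in B_n$ of
$$
\begin{aligned}
&r(y,\gamma)\big[u(\gamma\cup y)-u(\eta\cup y)\big]+\big(z-r(y,\gamma)\big)\big[u(\gamma)-u(\eta)\big]\\
&\qquad+\big[r(y,\gamma)-r(y,\eta)\big]D_yu(\eta).
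\end{aligned}
$$
Let $u\in\mathrm{Lip}(h)$. By (3), the first line is bounded in absolute value by $z\,d_h(\gamma,\eta)$, and the second by $\sum_{x\in\gamma\triangle\eta}k(x-y)h(y)$. Hence
$$
u\in\mathrm{Lip}(h)\ \Longrightarrow\ Qu\in\mathrm{Lip}(mh+k*h). \tag{6}
$$

**Deaths.** Give the points of $\gamma$ independent exponential lifetimes of mean one, and let $\gamma_t$ be the set of points alive at time $t$. For bounded Borel $w$, define the Borel function
$$
Tw(\gamma)=\int_0^\infty e^{-at}\,\mathbb E\,w(\gamma_t)\,dt .
$$
Clearly $\|Tw\|_\infty\le\|w\|_\infty/a$. Using the same lifetimes for the common points of $\gamma$ and $\eta$ gives $\mathbb E\,d_f(\gamma_t,\eta_t)=e^{-t}d_f(\gamma,\eta)$ for every weight $f$. Hence
$$
w\in\mathrm{Lip}(f)\ \Longrightarrow\ Tw\in\mathrm{Lip}\big(f/(a+1)\big). \tag{7}
$$
For such $w$ we also have
$$
(a+N)Tw(\gamma)=w(\gamma)\qquad\text{whenever }\gamma(f)<\infty. \tag{8}
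$$
Indeed, for finite $\gamma$, conditioning on the first death gives
$$
(a+|\gamma|)\,Tw(\gamma)=w(\gamma)+\sum_{x\in\gamma}Tw(\gamma\setminus x),
$$
which is (8). In general, apply (8) to $\gamma\cap B_j$ and let $j\to\infty$. Each term converges because $d_f(\gamma\cap B_j,\gamma)\to0$, and the term indexed by $x$ in $NTw$ is dominated by $f(x)$.

**Conclusion.** The set $\mathrm{Lip}(h)$ is nonempty and complete in the supremum norm. If $u\in\mathrm{Lip}(h)$, then (5) and (6) give $F+Qu\in\mathrm{Lip}((a+1)h)$. So by (7), the map
$$
u\longmapsto T(F+Qu)
$$
sends $\mathrm{Lip}(h)$ into itself. It is a contraction with ratio $m/a<1$, so it has a fixed point $u_n$.

By (8), $(a+N)u_n=F+Qu_n$ wherever $\gamma(h)<\infty$. Cancelling $mu_n$ gives
$$
(\lambda+L)u_n(\gamma)-F(\gamma)=-\int_{\mathbb R^d\setminus B_n}r(y,\gamma)D_yu_n(\gamma)\,dy .
$$
The right side is bounded in absolute value by $\varepsilon_n=z\int_{\mathbb R^d\setminus B_n}h$, which tends to $0$. ∎

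## 4. The spectral gap: proof of Theorem 1(a)

Let $A\ge0$ be the Friedrichs extension of $(L,\mathrm{Lip})$, and put $S=(2-\delta)(1+A)^{-1}$. Let $M$ be the $L^2(\mu)$-closure of
$$
M_0=\{F:\ \mu(F)=0,\ F\in\mathrm{Lip}(g)\text{ for some weight }g\text{ with }\|g\|\le1\}.
$$

*The set $M$ is bounded.* For $F\in M_0$, (2) gives
$$
\|F\|_2^2\le\|F-F(\varnothing)\|_2^2\le\int\gamma(g)^2\,d\mu\le z+z^2 .
$$

*The operator $S$ maps $M$ into itself.* Let $F\in M_0$ and apply Lemma 2 with $\lambda=1$. Then $(1+A)u_n\to F$ in $L^2$, so $(2-\delta)u_n\to SF$. The limit has mean zero because $A1=0$. Thus $SF$ is also the limit of the functions $(2-\delta)(u_n-\mu(u_n))$. These belong to $M_0$, since $(2-\delta)\|h\|\le1$. Hence $SM_0\subset M$, and by continuity $SM\subset M$.

Now let $F\in M_0$, and let $\sigma$ be its spectral measure for $A$. For every $j\ge1$,
$$
\int_{[0,\infty)}\Big(\frac{2-\delta}{1+s}\Big)^{2j}\sigma(ds)=\|S^jF\|_2^2\le z+z^2 .
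$$
Letting $j\to\infty$ forces $\sigma([0,1-\delta))=0$. By (4),
$$
\mathcal E(F,F)=\int s\,\sigma(ds)\ge(1-\delta)\|F\|_2^2 .
$$
Centering and scaling give the Poincaré inequality on $\mathrm{Lip}$. It therefore holds on $\mathcal C$, and by closure on $D(\mathcal E)$. Since $H1=0$, the assertions about the spectrum and kernel of $H$ follow. ∎

## 5. Uniqueness and essential self-adjointness

**Proof of Theorem 1(b).** Take $F\in\mathrm{Lip}(g)$ and $\lambda>0$ in Lemma 2. By (4), $\mu(Lu_n)=0$. By (2), $|\mu(u_n)-u_n(\varnothing)|\le z\|h\|$. Therefore
$$
|\mu(F)-\lambda u_n(\varnothing)|\le\varepsilon_n+\frac{\lambda z\|g\|}{1-\delta}.
$$
The same bound, with the same $u_n$, holds for any other Gibbs measure $\nu$. So $|\mu(F)-\nu(F)|$ is at most twice the right side. Let $n\to\infty$ and then $\lambda\to0$. We find that $\mu$ and $\nu$ agree on $\mathcal C$, so they are equal. ∎

**Proof of Theorem 1(c).** Take $\lambda=\delta+1$. By Lemma 2, $(\lambda+L)\mathrm{Lip}$ is dense in $L^2(\mu)$. Since $L$ is symmetric and nonnegative, it is essentially self-adjoint on $\mathrm{Lip}$.

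Let $V$ be the closure of $\mathcal C$ within $\mathrm{Lip}$ for the graph norm $\|F\|_2+\|LF\|_2$. It remains to show that $V=\mathrm{Lip}$. We use the following observation.

> Suppose that $F_j,F\in\mathrm{Lip}(g)$ are uniformly bounded, and that $F_j(\gamma)\to F(\gamma)$ whenever $\gamma(g)<\infty$. Then $F_j\to F$ in the graph norm.

Indeed, dominated convergence in the sum and integral defining $L$ gives $LF_j\to LF$ almost surely. Moreover $|LF_j|\le\gamma(g)+z\|g\|$, which is in $L^2(\mu)$.

A bounded Borel function $F$ of $\gamma\cap B_n$ belongs to $\mathrm{Lip}(2\|F\|_\infty1_{B_n})$. By the observation, the functions of this kind that lie in $V$ form a vector space closed under bounded pointwise limits. This space contains the cylinder functions with all $f_i\in C_c(B_n)$. Those form an algebra that contains the constants and generates $\sigma(\gamma\cap B_n)$. By the monotone class theorem, $V$ contains every bounded Borel function of $\gamma\cap B_n$.

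Finally, for any $F\in\mathrm{Lip}(g)$, the observation applies to $F_n(\gamma)=F(\gamma\cap B_n)$. Thus $V=\mathrm{Lip}$. So $L|_{\mathcal C}$ is essentially self-adjoint, and its closure is $H$. ∎

**Remark.** The product form of $r$ was used only to obtain (3). Theorem 1 therefore holds for any Borel intensity $r$ satisfying (3) with an even integrable $k\ge0$. This allows many-body interactions.

## Appendix. The Markov process

The remaining theorem of [KL], Theorem 3.1, constructs the process and also allows potentials with a negative part. It is independent of Theorem 1. Its model-specific content is that $\mathcal E$ is a quasi-regular Dirichlet form. In [KL] this is proved on a larger space that allows multiple points, and those configurations are then shown to be exceptional. We replace the two steps by one capacity estimate on $\Gamma$. The test functions are of the type used by Röckner and Schmuland [RS] and in [KL].

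**Proposition 3.** *Let $\mu$ satisfy (1) for some Borel $r\ge0$. Suppose there is a constant $C$ such that, for every ball $B$, the count $n_B=|\gamma\cap B|$ satisfies*
$$
\mu(n_B)\le C|B|,\qquad \mu\big(n_B(n_B-1)\big)\le C|B|^2. \tag{9}
$$
*Then $(\mathcal E,\mathcal C)$ is closable, and its closure is a quasi-regular Dirichlet form on $L^2(\Gamma,\mu)$.*

For $\phi\ge0$, (9) follows from (1). For tempered Gibbs measures of superstable, lower regular potentials with $\int|1-e^{-\phi}|<\infty$, it follows from Ruelle's bound on correlation functions [Ru]. These are the two cases in [KL].

*Proof.* **The form.** Put $\nabla F(x,\gamma)=F(\gamma)-F(\gamma\setminus x)$ and $\tilde\mu(dx,d\gamma)=\gamma(dx)\mu(d\gamma)$. Then $\mathcal E(F,F)=\|\nabla F\|^2_{L^2(\tilde\mu)}$, which is finite on $\mathcal C$ by (9).

If $\mu(Z)=0$, then $\{\gamma\in Z\}$ and $\{\gamma\setminus x\in Z\}$ are $\tilde\mu$-null, the latter by (1). So $\nabla$ is well defined on $\mu$-classes. For the same reason, if $F_j\to0$ in $L^2(\mu)$ and $\nabla F_j\to v$ in $L^2(\tilde\mu)$, passing to an almost everywhere convergent subsequence gives $v=0$. Thus the form is closable.

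For $\theta\in C_b^\infty(\mathbb R)$ with $|\theta'|\le1$, the map $F\mapsto\theta\circ F$ preserves $\mathcal C$ and does not increase $\mathcal E$. Hence the closure is a Dirichlet form [MR, Ch. I, §4].

**Reduction to a capacity bound.** The functions in $\mathcal C$ are continuous and dense in $D(\mathcal E)$. Countably many of them, of the form $\arctan\gamma(f)$, separate points. By the definition of quasi-regularity [MR, Def. IV.3.1], it remains to find a nest of compact sets.

For open $U\subset\Gamma$, set
$$
\operatorname{Cap}(U)=\inf\{\mathcal E(u,u)+\|u\|_2^2:\ u\in D(\mathcal E),\ u\ge1\text{ a.e. on }U\}.
$$
This capacity is monotone and countably subadditive. Since $1\in D(\mathcal E)$ and $\mathcal E(1,1)=0$, increasing closed sets form a nest if the capacities of their complements tend to zero [MR, Ch. III, §2]. By taking finite unions, it suffices to find compact sets whose complements have arbitrarily small capacity.

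**The bound.** For numbers $s_j\in(0,1)$, let
$$
K=\{\gamma:\text{ for every }j\ge1,\text{ distinct points of }\gamma\cap B_j\text{ are at distance at least }s_j\}.
$$
On $K$ the number of points in each ball is bounded, and the separation conditions pass to vague limits. So $K$ is compact in $\Gamma$.

Consider the open set $U(q,s)=\{n_{B(q,2s)}\ge2\}$. Choose a continuous $f$ with $1_{B(q,2s)}\le f\le1_{B(q,3s)}$. Choose a smooth $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Then $u(\gamma)=\psi(\gamma(f))$ belongs to $\mathcal C$ and equals $1$ on $U(q,s)$. With $n=n_{B(q,3s)}$,
$$
u(\gamma)^2+\sum_{x\in\gamma}\nabla u(x,\gamma)^2\le(1+n)1_{\{n\ge2\}}\le2n(n-1).
$$
By (9), $\operatorname{Cap}U(q,s)\le C's^{2d}$.

Cover $B_j$ by at most $C_js_j^{-d}$ balls $B(q,s_j)$, where $C_j$ depends only on $j$ and $d$. The corresponding sets $U(q,s_j)$, taken over all $j$, cover $\Gamma\setminus K$. Therefore
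$$
\operatorname{Cap}(\Gamma\setminus K)\le C'\sum_jC_js_j^{d}.
$$
This can be made arbitrarily small by the choice of the $s_j$. ∎

Theorem 3.1 of [KL] now follows from the same general theory that is used there. A quasi-regular symmetric Dirichlet form with $1\in D(\mathcal E)$ and $\mathcal E(1,1)=0$ has a properly associated Hunt process. This process is $\mu$-symmetric, has invariant measure $\mu$, and is unique up to $\mu$-equivalence [MR, Thm. IV.3.5, Prop. V.2.15, Ch. IV §6]. Up to $\mu$-equivalence, it is also the only Hunt process with invariant measure $\mu$ that solves the martingale problem for $(-H,D(H))$ [AR, Thm. 3.5 and its proof].

## References

[AR] S. Albeverio, M. Röckner, Dirichlet form methods for uniqueness of martingale problems and applications, *Proc. Sympos. Pure Math.* 57, AMS (1995), 513–528.

[BCC] L. Bertini, N. Cancrini, F. Cesi, The spectral gap for a Glauber-type dynamics in a continuous gas, *Ann. Inst. H. Poincaré Probab. Statist.* 38 (2002), 91–108.

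[BCDP] A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta, Spectral gap estimates for interacting particle systems via a Bochner-type identity, *J. Funct. Anal.* 232 (2006), 222–258.

[GJM+] A. Göbel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, L. Schiller, Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps, arXiv:2606.28009 (2026).

[GK] N. L. Garcia, T. G. Kurtz, Spatial birth and death processes as solutions of stochastic equations, *ALEA* 1 (2006), 281–303.

[KKO] Yu. Kondratiev, T. Kuna, N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, *Electron. J. Probab.* 18 (2013), no. 42.

[KL] Yu. Kondratiev, E. Lytvynov, Glauber dynamics of continuous particle systems, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005), 685–702. Numbering follows arXiv:math/0306252.

[KVZ] A. Kuchukova, S. S. Vempala, D. J. Zhang, Sampling sphere packings with continuum Glauber dynamics, arXiv:2601.18748 (2026).

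[La] P. D. Lax, Symmetrizable linear transformations, *Comm. Pure Appl. Math.* 7 (1954), 633–647.

[Li] T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.

[MP] M. Michelen, W. Perkins, Analyticity for classical gasses via recursion, *Comm. Math. Phys.* 399 (2023), 367–388.

[MR] Z.-M. Ma, M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.

[RS] M. Röckner, B. Schmuland, A support property for infinite-dimensional interacting diffusion processes, *C. R. Acad. Sci. Paris Sér. I* 326 (1998), 359–364.

[Ru] D. Ruelle, Superstable interactions in classical statistical mechanics, *Comm. Math. Phys.* 18 (1970), 127–159.

[SS] D. Schuhmacher, K. Stucki, Gibbs point process approximation: total variation bounds using Stein's method, *Ann. Probab.* 42 (2014), 1911–1951.

[W1] L. Wu, Estimate of spectral gap for continuous gas, *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004), 387–409.

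[W2] L. Wu, Poincaré and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition, *Ann. Probab.* 34 (2006), 1960–1989.
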